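\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{Special Lagrangian Cones in $\mathbb C^3$ which are not Strictly Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

We prove that every positive real number is a Laplace eigenvalue of an embedded special Legendrian torus in $S^5$. The eigenvalue $3/4$ yields special Lagrangian cones in $\C^3$ and associative cones in $\R^7$ which have an isolated singularity and are not strictly stable. This answers a question of Dimler.

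\section{introduction}

A three-dimensional submanifold of $\C^3$ is {\it special Lagrangian} if it is calibrated by $\re (dz_1\wedge dz_2\wedge dz_3)$. It is then also an associative submanifold of $\R^7=\R\oplus\C^3$ \cite{HL}. A surface $\Sigma\subset S^5$ is {\it special Legendrian} if the cone over it is special Lagrangian, and a cone is {\it regular} if its link $\Sigma$ is compact, smooth and embedded. Writing $t$ for the distance to the vertex, the Jacobi operator of a regular minimal cone of dimension $n$ takes the form
\begin{equation}\label{eq:jacobi}
\partial_t^2+\frac{n-1}{t}\,\partial_t+\frac1{t^2}\,L_\Sigma .
\end{equation}
The cone is stable exactly when its {\it stability constant}
\[
d_0=\frac{(n-2)^2}{4}+\min\operatorname{Spec}(-L_\Sigma)
\]
is non-negative, and it is called {\it strictly stable} if $d_0>0$. Strict stability makes the second variation coercive, and is a standard hypothesis in the perturbation theory of singular minimal submanifolds \cite{CHS, HS}.

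Calibrated cones minimise volume and so are stable. Dimler and Lee \cite{DL} began the study of which of them are strictly stable, and Dimler \cite{Dimler} has given a criterion for each of the complex, special Lagrangian, associative, coassociative and Cayley calibrations. Regular special Lagrangian cones are never strictly stable for $n=2$ (where they are unions of planes), always are for $n\ge5$, and for $n=4$ both possibilities occur. There are also complex, coassociative and Cayley cones which fail to be strictly stable. Two cases were left open \cite[\S1.1.1 and Question 6.1]{Dimler}: associative cones, and special Lagrangian cones in $\C^3$. For the latter, strict stability fails precisely when $3/4$ is an eigenvalue of the Laplacian of $\Sigma$. Using the circle-invariant tori of Haskins \cite{Haskins}, Dimler showed that $d_0$ can be arbitrarily small. These tori form a countable set, however, and leave no parameter with which to reach the value $3/4$ exactly.

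We settle both cases. Theorem~\ref{thm:main} states that every $\Lambda>0$ is a Laplace eigenvalue of some embedded special Legendrian torus. It follows (Corollary~\ref{cor:main}) that infinitely many regular special Lagrangian cones in $\C^3$, and hence infinitely many regular associative cones, have $d_0=0$. It follows too that every real number is the homogeneity of a Jacobi field on a regular special Lagrangian cone in $\C^3$.

Special Legendrian tori are governed by the Tzitz\'eica equation and can be described by spectral curves \cite{Sharipov, MaMa, McIntosh}. Carberry and McIntosh \cite{CM} used this description to show that immersed ones occur in continuous families. As in their work and that of Ercolani, Kn\"orrer and Trubowitz \cite{EKT}, we solve the periodicity problem by proving that a period map is open near a degenerate solution. Two further tasks remain. The Laplacian of a doubly periodic metric has a spectral curve at each energy $\Lambda$, and we show that for $\Lambda\ne2,6,96$ this curve can be moved whilst the monodromy of the immersion is held fixed. We then obtain embedded tori, despite their very large area, by confining the monodromy to a fixed one-dimensional subgroup of $SU(3)$.

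\section{the Tzitz\'eica equation}

We first recall how the immersions arise \cite{Sharipov, MaMa}. Let $u:\C\to\R$ satisfy
\begin{equation}\label{eq:tz}
u_{z\bar z}=e^{-2u}-e^u,
\end{equation}
let $\nu=e^{i\alpha}$ with $\alpha\in\R$, and consider the linear system
\begin{equation}\label{eq:linear}
\psi_{z\bar z}=-e^u\psi,\quad
\psi_{zz}=u_z\psi_z+i\nu e^{-u}\psi_{\bar z},\quad
\psi_{\bar z\bar z}=u_{\bar z}\psi_{\bar z}+i\bar\nu e^{-u}\psi_z .
\end{equation}
For $\Psi=(\psi,e^{-u/2}\psi_z,e^{-u/2}\psi_{\bar z})^T$ this reads $\Psi_z=U\Psi$, $\Psi_{\bar z}=-U^*\Psi$, where
\[
U=\begin{pmatrix}0&e^{u/2}&0\\0&u_z/2&i\nu e^{-u}\\-e^{u/2}&0&-u_z/2\end{pmatrix}.
\]
Equation \eqref{eq:tz} says that this $SU(3)$ connection is flat, so the solutions of \eqref{eq:linear} form a three-dimensional Hermitian space with norm $|\Psi|$. If $f=(f_1,f_2,f_3)$ is an orthonormal basis, then $f$, $e^{-u/2}f_z$, $e^{-u/2}f_{\bar z}$ is a unitary frame of $\C^3$ with constant determinant. After multiplication by a unit constant, $f:\C\to S^5$ is therefore a special Legendrian immersion, with induced metric $2e^u|dz|^2$.

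When $u=0$ we may take $f_j=3^{-1/2}\exp i(k_jz+\bar k_j\bar z)$, where $k_1,k_2,k_3$ are the cube roots of $\nu$. The image is the embedded {\it Clifford torus}, whose Laplace eigenvalues are
\begin{equation}\label{eq:clifford}
2(n_1^2-n_1n_2+n_2^2),\qquad n_1,n_2\in\Z .
\end{equation}

We shall perturb this solution by three waves. Put $T=\R^2/2\pi\Z^2$, with coordinates $\theta=(\theta_1,\theta_2)$, and
\[
m_1=(1,0),\qquad m_2=(0,1),\qquad m_3=(-2,-2).
\]
The integer relations amongst the $m_l$ are the multiples of $\mathbf n=(2,2,1)$. For $s\in\R^3$ let $Q_s$ be the quadratic form on $\R^2$ with $Q_s(m_l)=s_l$. At $s=\one=(1,1,1)$ it is
\[
Q(x,y)=x^2-\tfrac74xy+y^2,
\]
and we write $\langle\ ,\ \rangle$ for the corresponding inner product. We identify $(\R^2,Q)$ isometrically with $\C$ by sending $m_l$ to $e_l$, where
\[
e_1=\tfrac14(-1+i\sqrt{15}),\qquad e_2=\bar e_1,\qquad e_3=1 .
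\]
The numbers $c_{lj}=\langle m_l,m_j\rangle$ are $c_{12}=-7/8$ and $c_{13}=c_{23}=-1/4$. Since $64Q=(8x-7y)^2+15y^2$, the only integer solutions of $Q=1$ are the six vectors $\pm m_l$.

For $s$ near $\one$ choose real-linear maps $V_s:\R^2\to\C$, analytic in $s$, with $|V_sm|^2=3Q_s(m)$ and $V_\one m_l=\sqrt3e_l$. Define a complex coordinate $z$ on the $\theta$-plane by $m\cdot\theta=2\re(zV_sm)$ for all $m\in\R^2$. Then $-\partial_z\partial_{\bar z}=3Q_s(-i\nabla_\theta)$, and for a function $u$ on $T$ equation \eqref{eq:tz} becomes $\ce(u)=0$, where
\[
\begin{split}
\ce(u)&=Q_s(-i\nabla_\theta)u-\tfrac13(e^u-e^{-2u})\\
&=(Q_s(-i\nabla_\theta)-1)u+\tfrac12u^2-\tfrac12u^3+O(u^4).
\end{split}
\]
We work in the Sobolev space $H^{10}(T,\R)$; solutions are smooth by elliptic regularity. Integrability enters through the fifth order symmetry of the Tzitz\'eica equation \cite{ZS, FG}.

\begin{lemma}\label{lem:conservation}
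Write $w=u_z$, $w_j=\partial_z^jw$ and
\[
W=w_4+5w_1w_2-5w^2w_2-5ww_1^2+w^5 .
\]
For every $u\in H^{10}(T,\R)$, the function $\ce(u)$ is $L^2$-orthogonal to $\partial_{\theta_1}u$, $\partial_{\theta_2}u$ and $\re W$.
\end{lemma}

\begin{proof}
The first two statements follow on integrating by parts. The expression $W$ is the variational derivative with respect to $w$ of
\[
\tfrac12w_2^2-\tfrac56w_1^3+\tfrac52w^2w_1^2+\tfrac16w^6,
\]
so $\int_TWu_{z\bar z}=\int_TWw_{\bar z}=0$. For $c=1$ and $c=-2$ we have
\[
e^{cu}W=\partial_z\Big(e^{cu}\big(w_3-cww_2+\tfrac{5+c}2w_1^2+(c^2-5)w^2w_1+\tfrac1cw^4\big)\Big).
\]
Hence $\int_T\ce(u)W=0$, and we take the real part.
\end{proof}

By the implicit function theorem, for $a\in\C^3$ near $0$ and $s$ near $\one$ there is a unique small real function $u=u(a,s)$ with Fourier coefficients $\hat u(m_l)=a_l$ such that
\[
\ce(u)=\sum_{l=1}^3\big(G_le^{im_l\cdot\theta}+\bar G_le^{-im_l\cdot\theta}\big)
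\]
for some numbers $G_l$. Both $u$ and $G_l$ are convergent power series in $a$, $\bar a$ and $s-\one$. By uniqueness they are equivariant under translations of $T$, so that each factor $a_l$ carries the frequency $m_l$ and each factor $\bar a_l$ carries $-m_l$. Put
\[
I_l=|a_l|^2,\qquad Z=a_1^2a_2^2a_3 .
\]
A translation invariant analytic function of $(a,s)$ is a series in $s-\one$, $I$, $Z$ and $\bar Z$, which we call an {\it invariant series}. An analytic function of frequency $m_l$, such as $G_l$, satisfies
\begin{equation}\label{eq:form}
G_l/a_l=H_l+h_l\,\bar Z/I_l
\end{equation}
with $H_l$ and $h_l$ invariant series.

At $s=\one$ the quadratic terms of $u$ have the Fourier coefficients
\[
\sum_lI_l,\qquad-\frac{a_l^2}{6},\qquad-\frac{a_la_j}{1+2c_{lj}},\qquad-\frac{a_l\bar a_j}{1-2c_{lj}}
\]
at the frequencies $0$, $2m_l$, $m_l+m_j$ and $m_l-m_j$ respectively, where $j\neq l$. Substituting these into $\ce$, we find that $H_l$ has no constant term and that its terms linear in $s-\one$ and $I$ are
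\begin{equation}\label{eq:M}
s_l-1-\sum_jM_{lj}I_j,\qquad M_{ll}=\frac23,\quad M_{lj}=2+\frac{2}{1-4c_{lj}^2}\quad(j\ne l).
\end{equation}
Thus $M_{12}=34/33$ and $M_{13}=M_{23}=14/3$.

From now on we take
\[
a=(r,\rho,\rho b),\qquad r,\rho\in\R,\quad b\in\C,\quad\tfrac12<|b|<2 .
\]
Where $r,\rho>0$ we also use $I_1,I_2,I_3$ and $\phi=\arg b$ as coordinates.

\begin{proposition}\label{prop:family}
For $r,\rho$ small there is an analytic function $s(r,\rho,b)=\one+MI+O(|a|^3)$ for which $u(a,s)$ solves \eqref{eq:tz}. At the points $r=\rho=\eps>0$, $|b|=1$ it satisfies
\begin{equation}\label{eq:ds}
ds=M\,dI+O(\eps^2)|dI|+O(\eps^5)|d\phi| .
\end{equation}
\end{proposition}

\begin{proof}
The three quotients $\bar Z/I_l$ are $\rho^3\bar b$, $r^2\rho\bar b$ and $r^2\rho/b$. By \eqref{eq:form} the functions $G_l/a_l$ are therefore analytic in $(r,\rho,b,s)$, and they equal $s_l-1$ when $r=\rho=0$. We solve the three equations $\re(G_l/a_l)=0$ for $s$ by the implicit function theorem, and \eqref{eq:M} gives the stated expansion.

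Now $G_l=i\mu_la_l$ with $\mu_l$ real. The first two relations of Lemma~\ref{lem:conservation} give $\sum\mu_lI_lm_l=0$, so $(\mu_lI_l)=\Theta\mathbf n$ for some real $\Theta$. The Fourier coefficient of $\re W$ at $m_l$ also has the form \eqref{eq:form}, and so equals $ia_l(3^{5/2}\re e_l^5+o(1))$ as $(r,\rho)\to0$. The third relation thus reads
\[
\Theta\,\big(\re(2e_1^5+2e_2^5+e_3^5)+o(1)\big)=0 .
\]
Since $\re e_1^5=\re e_2^5=-61/64$, the bracket tends to $-45/16$. Hence $\Theta=0$ and all the $G_l$ vanish.

At $r=\rho=\eps$, $b=e^{i\phi}$ we now have
\[
0=\im(G_l/a_l)=\eps^3\im\big(h_l^0e^{-i\phi}\big)+O(\eps^4)
\]
for every $\phi$, where $h_l^0$ is the constant term of $h_l$. So $h_l^0=0$, and the terms of \eqref{eq:form} which involve $\phi$ are $O(\eps^5)$. Differentiating $\re(G_l/a_l)=0$ gives
\[
ds=M\,dI+O(\eps^2)(|dI|+|ds|)+O(\eps^5)|d\phi|,
\]
and \eqref{eq:ds} follows.
\end{proof}

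\section{Spectral curves for the Laplacian}

Let $\kappa\in\R^2$ and let $g$ be a function on $T$. Then $e^{i\kappa\cdot\theta}g$ is an eigenfunction of the Laplacian of $2e^u|dz|^2$, with eigenvalue $6\tau$, exactly when
\begin{equation}\label{eq:bloch}
Q_s(\kappa-i\nabla_\theta)g=\tau e^ug .
\end{equation}
For $u=0$ and $s=\one$ the eigenvalues $\tau$ of this problem are the numbers $Q(\kappa+m)$, $m\in\Z^2$. Put
\[
D_m(\kappa)=Q(\kappa+m)-Q(\kappa)=Q(m)+2\langle\kappa,m\rangle,
\]
and call $\kappa$ {\it non-resonant} if $D_m(\kappa)\ne0$ for all non-zero $m\in\Z^2$. Each circle $Q=\text{const}$ contains only finitely many resonant points.

Near a non-resonant point, and for $(a,s)$ near $(0,\one)$, the problem \eqref{eq:bloch} with $u=u(a,s)$ has exactly one eigenvalue $\tau(\kappa;a,s)$ close to $Q(\kappa)$. It is real and simple, and both it and the eigenfunction normalised by $\hat g(0)=1$ are analytic in $(\kappa,a,s)$ \cite{Kato}. The level set $\tau(\,\cdot\,;a,s)=\Lambda/6$ is an arc of the real {\it spectral curve} (or Fermi curve) of the Laplacian at energy $\Lambda$.

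For fixed $\kappa$, the eigenvalue $\tau$ is an invariant series. To find its linear terms, write $y=e^u$ and iterate the equations
\begin{equation}\label{eq:iterate}
\big(Q_s(\kappa+m)-\tau\hat y(0)\big)\hat g(m)=\tau\sum_{m'\ne0}\hat y(m')\hat g(m-m')
\end{equation}
for $m\neq0$, substituting the result into the equation for $m=0$. Since $\hat y(0)=1+2\sum I_l+\cdots$, this gives
\begin{equation}\label{eq:tau}
\tau=Q_s(\kappa)-\sum_lB_l(\kappa)I_l-C(\kappa)(Z+\bar Z)+\cdots,
\end{equation}
where the omitted terms have order at least two in $s-\one,I,Z,\bar Z$, and
\[
B_l=2Q+Q^2\Big(\frac1{D_{m_l}}+\frac1{D_{-m_l}}\Big).
\]
To describe $C$, associate to a multi-index $d=(d_1,d_2,d_3)$ the frequency $m(d)=\sum d_lm_l$, and let $y_d\in\R$ be the coefficient of $a_1^{d_1}a_2^{d_2}a_3^{d_3}e^{im(d)\cdot\theta}$ in $e^{u(a,\one)}$. No proper factor of $Z$ is invariant, and so
\begin{equation}\label{eq:C}
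C=\sum_{j=1}^5Q^j\sum_{d^1+\dots+d^j=\mathbf n}
\frac{y_{d^1}\cdots y_{d^j}}{D_{m(d^1)}D_{m(d^1+d^2)}\cdots D_{m(d^1+\dots+d^{j-1})}},
\end{equation}
the inner sum being over ordered decompositions into non-zero multi-indices.

We shall need only the coefficients
\begin{equation}\label{eq:y}
\begin{gathered}
y_{100}=y_{010}=y_{001}=1,\qquad y_{200}=y_{020}=\tfrac13,\\
y_{011}=-1,\qquad y_{021}=-\tfrac49 .
\end{gathered}
\end{equation}
Indeed, in the same notation $u_{200}=u_{020}=-\frac16$ and $u_{011}=-2$. The coefficients of $a_2^2a_3$ in $u^2/2$ and $u^3$ are then $-\frac{13}6$ and $3$. As $Q(2m_2+m_3)=4$, we obtain $3u_{021}=\frac{13}6+\frac32$, whence $y_{021}=\frac{11}9-\frac{13}6+\frac12=-\frac49$.

The next lemma shows that the effect of $\phi$ on the spectral curve cannot be undone by adjusting $I$ and $s$. Its proof uses the factorisation of residues which is familiar from scattering amplitudes in Toda field theory \cite{Dorey}.

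\begin{lemma}\label{lem:pole}
Let $\tau_*>0$ with $\tau_*\ne\frac13,1,16$. For any quadratic form $Q'$ and any constants $c_l$, the function
\[
F=2C+Q'-\sum_lc_lB_l
\]
is non-zero at some non-resonant point of the circle $Q=\tau_*$.
\end{lemma}

\begin{proof}
The sixteen multi-indices strictly between $0$ and $\mathbf n$ have distinct frequencies, namely $\pm(j_1,j_2)$ with $0\le j_1,j_2\le2$ not both zero. These include the $\pm m_l$. Hence $P=F\prod D_m$ is a polynomial in $\kappa$, where the product is over the sixteen frequencies. If the lemma were false, $P$ would vanish on the irreducible complex conic $Q=\tau_*$.

We compute $P$ on the complex line $\ell=\{D_{(2,0)}=0\}$, which we parametrise by
\[
\langle\kappa,m_1\rangle=-1,\qquad\langle\kappa,m_2\rangle=\frac{7+x}8,\qquad\text{so that}\quad Q=1+\frac{x^2}{15}.
\]
On $\ell$ we have $D_{(1,0)}=-1$, $D_{(-1,0)}=3$, $D_{(-2,0)}=8$, and the remaining factors are as follows.
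\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
m&(0,1)&(0,2)&(1,1)&(1,2)&(2,1)&(2,2)\\\hline
D_m&\frac{x+11}4&\frac{x+15}2&\frac x4&\frac{x+6}2&\frac{x-3}4&\frac{x+1}2\\
D_{-m}&-\frac{x+3}4&\frac{1-x}2&\frac{2-x}4&-\frac x2&\frac{15-x}4&\frac{3-x}2
\end{array}
\]
The only terms of $F$ with $D_{(2,0)}$ in the denominator are those of \eqref{eq:C} in which some partial sum is $(2,0,0)$. Such a term is a decomposition of $(2,0,0)$ followed by a decomposition of $(0,2,1)$. Thus $D_{(2,0)}C$ restricts on $\ell$ to a product $C_1C_2$, and by \eqref{eq:y}
\[
C_1=\frac Q3+\frac{Q^2}{D_{(1,0)}}=\frac{Q(1-3Q)}3,
\]
whilst
\begin{align*}
C_2={}&-\frac{4Q}9+Q^2\Big(-\frac1{D_{(2,1)}}-\frac1{D_{(0,-1)}}+\frac1{3D_{(2,2)}}+\frac1{3D_{(0,-2)}}\Big)\\
&+Q^3\Big(\frac1{D_{(2,1)}D_{(2,2)}}+\frac1{D_{(2,1)}D_{(0,-1)}}+\frac1{D_{(0,-2)}D_{(0,-1)}}\Big)\\
={}&-\frac{4Q}9+Q^2\Big(\frac{24}{9-x^2}+\frac4{3(1-x^2)}\Big)-\frac{32Q^3}{(9-x^2)(1-x^2)}\\
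={}&-\frac{512\,Q(1-Q)(1-3Q)}{3(9-x^2)(1-x^2)} .
\end{align*}
In the last step we used $x^2=15(Q-1)$. So $P|_\ell$ is a non-zero constant multiple of
\[
Q^2(1-Q)(1-3Q)^2\,x^2(x^2-225)(x+11)(x+6)(x-2)(x-3).
\]
The conic meets $\ell$ at $x=\pm\sqrt{15(\tau_*-1)}$. These are both zeros of $P|_\ell$ only if $\tau_*\in\{0,\frac13,1,16\}$.
\end{proof}

We turn now to the monodromy of \eqref{eq:linear}. For $u=0$ the solutions $f_j$ are multiples of $e^{i\kappa_j\cdot\theta}$, where $\kappa_j=k_j/\sqrt3$ under our identification of $\R^2$ with $\C$. Let $\beta_{jl}$ be the angle between $k_j$ and $e_l$. Then $\cos3\beta_{jl}=\re(e_l^3\bar\nu)$, which is non-zero for $\alpha$ near $0$ because $\re e_1^3=\re e_2^3=11/16$. We have
\begin{equation}\label{eq:S}
B_l(\kappa_j)=\frac23\Big(1+\frac1{3-4\cos^2\beta_{jl}}\Big)
=\frac23\Big(1-\frac{\cos\beta_{jl}}{\cos3\beta_{jl}}\Big)=S_l(\kappa_j),
\end{equation}
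where $S_l$ is the real quadratic form
\[
S_l(\zeta)=2|\zeta|^2-2\,\frac{\re(\zeta^2e_l\bar\nu)}{\re(e_l^3\bar\nu)} .
\]
Note that $S_l(e_l)=0$. Let $S$ be the matrix whose $(j,l)$ entry is $S_l(e_j)$. At $\alpha=0$,
\[
M-S=\begin{pmatrix}2/3&-56/33&11/12\\-56/33&2/3&11/12\\64/33&64/33&2/3\end{pmatrix},
\qquad\det(M-S)=-\frac{26}{11}\cdot\frac{140}{33}.
\]
We fix $\alpha_0$ near $0$ such that $M-S$ is invertible and $\kappa_1,\kappa_2,\kappa_3$ are non-resonant. In particular the $\kappa_j$ are distinct modulo $\Z^2$.

Our parameter space is the connected five-dimensional manifold
\[
\mathcal P=\{p=(r,\rho,b,\alpha):\ |r|,|\rho|,|\alpha-\alpha_0|<\delta,\ \tfrac12<|b|<2\},
\]
where $\delta>0$ will be decreased as necessary. Each $p$ determines a solution $u$ by Proposition~\ref{prop:family}, and we write $\tau(\kappa;p)$ for the corresponding eigenvalue. The group $2\pi\Z^2$ acts on the solutions of \eqref{eq:linear} by commuting special unitary maps, and its three characters are distinct when $\delta$ is small. There is thus an orthonormal basis of solutions
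\[
f_j=e^{i\kappa_j(p)\cdot\theta}g_j(\theta),\qquad\kappa_1+\kappa_2+\kappa_3=0,
\]
with $g_j$ a function on $T$ and $\kappa_j$ analytic in $p$. By the first equation of \eqref{eq:linear},
\begin{equation}\label{eq:third}
\tau(\kappa_j(p);p)=\tfrac13 ,
\end{equation}
and we may take $g_j$ to be a positive multiple of the normalised eigenfunction. It is then analytic in $p$ and vanishes nowhere. We denote by $A(p)$ the invertible $2\times2$ matrix with columns $\kappa_1(p),\kappa_2(p)$.

\begin{theorem}\label{thm:open}
Let $\tau_*>0$ with $\tau_*\ne\frac13,1,16$. There is a non-resonant $\kappa_*$ with $Q(\kappa_*)=\tau_*$ and the following property. For $\delta$ small, let $\mathcal N$ be the connected six-dimensional manifold of pairs $(p,\kappa)$ with $\kappa$ near $\kappa_*$ and $\tau(\kappa;p)=\tau_*$, parametrised by $p\in\mathcal P$ and by $\omega=\arg\kappa$ in a small interval about $\omega_*=\arg\kappa_*$. Then the Jacobian determinant of the analytic map
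\[
Y:\mathcal N\to\R^4\times\R^2,\qquad Y(p,\kappa)=(A(p),\kappa)
\]
is not identically zero.
\end{theorem}

\begin{proof}
Let $p_\eps=(\eps,\eps,i,\alpha_0)$, so that $\phi=\pi/2$. For fixed non-resonant $\kappa$, equation \eqref{eq:tau} gives at $p_\eps$
\begin{equation}\label{eq:dtau}
\begin{split}
d\tau={}&Q_{ds}(\kappa)-\sum_lB_l(\kappa)\,dI_l+2\eps^5C(\kappa)\,d\phi\\
&+O(\eps^2)(|dI|+|ds|)+O(\eps^7)|d\phi|,
\end{split}
\end{equation}
locally uniformly in $\kappa$.

Consider a tangent vector at $p_\eps$ in the kernel of $dA$. By \eqref{eq:third}, the right hand side of \eqref{eq:dtau} vanishes on it for $\kappa=\kappa_1,\kappa_2,\kappa_3$. A quadratic form is determined by its values at these three points. Using \eqref{eq:ds} and \eqref{eq:S} and evaluating at the $m_l$, we conclude that
\[
(M-S+o(1))\,dI=O(\eps^5)|d\phi|
\]
as $\eps\to0$. Hence $dI$ and $ds$ are $O(\eps^5)|d\phi|$ on this vector. If $d\phi=0$ the vector is a multiple of $\partial_\alpha$, and so is zero because $\partial_\alpha\kappa_1\ne0$. As $A$ maps five dimensions to four, the kernel of $dA$ is therefore a line, spanned by a vector $X_\eps$ with $d\phi(X_\eps)=1$.

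Take a sequence $\eps\to0$ along which $\eps^{-5}dI(X_\eps)$ and $\eps^{-5}ds(X_\eps)$ converge. By \eqref{eq:dtau}, $\eps^{-5}d\tau(X_\eps)$ then converges, locally uniformly on the non-resonant set, to a function $F(\kappa)$ of the kind considered in Lemma~\ref{lem:pole}. Choose a non-resonant $\kappa_*$ on $Q=\tau_*$ with $F(\kappa_*)\ne0$. The radial derivative of $Q$ at $\kappa_*$ is non-zero, so for $\delta$ small the equation $\tau(\kappa;p)=\tau_*$ determines $|\kappa|$ as an analytic function of $(p,\omega)$. This defines $\mathcal N$.

At the point $(p_\eps,\omega_*)$ of $\mathcal N$, a vector in the kernel of $dY$ has $d\kappa=0$. Its $p$-component is thus a multiple of $X_\eps$ which is annihilated by $d\tau$. For small $\eps$ in our sequence $d\tau(X_\eps)\ne0$, so the vector is zero.
\end{proof}

\section{Periodicity and Embeddedness}

If the matrix $A$ is rational then $f$ descends to a finite cover of $T$. The degree of this cover is very large, so being close to the Clifford torus does not by itself rule out self-intersections. We shall instead embed $T$ by means of functions of $f$ which are invariant under the monodromy. Two such functions are $|f_1|$ and $f_1f_2f_3$, and a third will come from a condition on
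\[
\xi_N(p)=A(p)^{-1}\big(m_1+m_2/N\big)\in\R^2,\qquad N=1,2,\dots,\infty .
\]
We begin with the solutions having $\rho=0$. For these $u$, and hence each $g_j$, depends only on $\theta_1$.

\begin{lemma}\label{lem:circle}
Let $\rho=0$, $b=1$, $\alpha=\alpha_0$, and let $r>0$ be sufficiently small. Then
\begin{enumerate}
\item the map $\theta_1\mapsto(|f_1|,f_1f_2f_3)$ is an embedding of $\R/2\pi\Z$;
\item the derivative of $\xi_\infty$ with respect to $(r,\alpha)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x_j=2\cos\beta_{j1}/\sqrt3$, so that $D_{\pm m_1}(\kappa_j)=1\pm x_j$ at $r=0$. By \eqref{eq:iterate}, $g_j$ is a constant multiple of
\[
1+\frac r3\Big(\frac{e^{i\theta_1}}{1+x_j}+\frac{e^{-i\theta_1}}{1-x_j}\Big)+O(r^2)
=1+\frac{2r}3\,\frac{\cos\theta_1-ix_j\sin\theta_1}{1-x_j^2}+O(r^2),
\]
with the error measured in $C^1$. Moreover
\[
\sum_j\frac{x_j}{1-x_j^2}=-2\sqrt3\sum_j\frac{\cos^2\beta_{j1}}{\cos3\beta_{j1}}=-\frac{3\sqrt3}{\re(e_1^3\bar\nu)}\ne0 .
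\]
After a translation and division by $r$, the plane curve $(\log|f_1|,\arg f_1f_2f_3)$ thus converges in $C^1$ to an ellipse traversed once. This proves (1).

For (2) we let $\alpha$ vary. By \eqref{eq:tau}, \eqref{eq:S} and \eqref{eq:third}, the quadratic form $Q_s-r^2S_1$ takes the value $\frac13+O(r^3)$ at each $\kappa_j(p)$. Its composition with $A$ is therefore $q+O(r^3)$, where $q(x,y)=\frac13(x^2-xy+y^2)$. Evaluating at $\xi_\infty=A^{-1}m_1$ and using $S_1(e_1)=0$, we obtain
\[
q(\xi_\infty)=s_1+O(r^3)=1+\tfrac23r^2+O(r^3).
\]
When $r=0$ the $\kappa_j$ rotate rigidly with $\alpha$, so $\xi_\infty$ moves along the ellipse $q=1$ with non-zero speed. The Jacobian determinant in question is hence $cr+O(r^2)$ with $c\ne0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $\Lambda>0$ there is an embedded special Legendrian torus in $S^5$ whose Laplacian has the eigenvalue $\Lambda$. If $\Lambda\ne2,6,96$ there are such tori of arbitrarily large area.
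\end{theorem}

\begin{proof}
The numbers $2$, $6$ and $96$ are eigenvalues of the Clifford torus: take $(n_1,n_2)=(1,0)$, $(1,-1)$ and $(4,-4)$ in \eqref{eq:clifford}. For any other $\Lambda$, apply Theorem~\ref{thm:open} with $\tau_*=\Lambda/6$ and write $\mathcal J$ for the Jacobian determinant of $Y$.

Fix $r=r_0$ as in Lemma~\ref{lem:circle}. By part (2) of that lemma and the implicit function theorem, the equation $\xi_N=\xi$ can be solved for $(r,\alpha)$ near $(r_0,\alpha_0)$ as an analytic function of $1/N$, $\xi$ and $(\rho,b,\omega)$. Here $1/N$ is small, $\xi$ lies in a small disc and $(\rho,b,\omega)$ lies in a small ball $\mathcal B$ centred at $(0,1,\omega_*)$. Denote the resulting graph over $\mathcal B$ by $\mathcal N_{N,\xi}\subset\mathcal N$. Taking the disc and $1/N$ small enough, we may assume that part (1) of the lemma holds at the centre of every such graph.

The graphs $\mathcal N_{\infty,\xi}$ fill an open subset of $\mathcal N$, on which the analytic function $\mathcal J$ cannot vanish identically. By continuity we can therefore choose a large integer $N$ and a point $\xi=(N_1,N_2)/N$, with $N_1,N_2\in\Z$, such that $\mathcal J$ does not vanish identically on $\mathcal N_{N,\xi}$. These are now fixed.

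On $\mathcal N_{N,\xi}$ we have $N_1\kappa_1+N_2\kappa_2=Nm_1+m_2\in\Z^2$, and so
\[
\Pi=\big(|f_1|,\ f_1f_2f_3,\ f_1^{N_1}f_2^{N_2}\big):T\to\R\times\C\times\C
\]
is well defined. At the centre of the graph the first two components depend only on $\theta_1$ and embed the circle, whilst the third is $e^{i\theta_2}$ times a nowhere vanishing function of $\theta_1$. Thus $\Pi$ is an embedding there, and hence at all nearby points of $\mathcal N_{N,\xi}$. Since $\mathcal B$ is connected, analyticity shows that $\mathcal J\ne0$ at some of these points. Near such a point $Y$ is a diffeomorphism. It follows that there is a non-empty open subset $\mathcal O$ of the affine space
\[
\{(A,\kappa):A\xi=m_1+m_2/N\},
\]
each element of which is the image under $Y$ of a point at which $\Pi$ is an embedding.

Choose $\eta\in\Z^2$ linearly independent of $\xi$. Then $v=A\eta$ and $\kappa$ are coordinates on this affine space, and $A$ is rational whenever $v$ is. We may suppose that $\mathcal O$ is a product of discs $\mathcal O_1\times\mathcal O_2$ in these coordinates. Take $v\in\mathcal O_1$ with $1,v_1,v_2$ linearly independent over $\mathbb Q$. By Kronecker's theorem, $jv+m\in\mathcal O_2$ for some $j\in\Z$ and $m\in\Z^2$. This remains true when $v$ is replaced by any sufficiently close rational vector. We make such a replacement and set $\kappa=jv+m$.

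We have now found $(p,\kappa)\in\mathcal N$ such that $\Pi$ is an embedding, $\Gamma^*=\Z^2+A\Z^2$ is a lattice, and $\kappa\in\Gamma^*$. Let
\[
\Gamma=\{\theta\in\R^2:\ \gamma\cdot\theta\in2\pi\Z\text{ for all }\gamma\in\Gamma^*\}.
\]
The immersion $f$ descends to the torus $\R^2/\Gamma$. So does the eigenfunction $e^{i\kappa\cdot\theta}g$ given by \eqref{eq:bloch}, whose Laplace eigenvalue is $6\tau_*=\Lambda$.

Suppose that $f(\theta)=f(\theta')$. Then $\Pi(\theta)=\Pi(\theta')$, so $\theta-\theta'\in2\pi\Z^2$. As the $g_j$ are periodic and nowhere zero, we also have $\kappa_j\cdot(\theta-\theta')\in2\pi\Z$ for each $j$. Thus $\theta-\theta'\in\Gamma$ and the torus is embedded.

Finally, its area is $[\Gamma^*:\Z^2]$ times the area of $T$. The latter is bounded below, and the index is at least the denominator of $v$, which we may take as large as we please.
\end{proof}

\begin{corollary}\label{cor:main}
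For every $\gamma\in\R$ there is a regular special Lagrangian cone in $\C^3$ with a non-zero Jacobi field which is homogeneous of degree $\gamma$. There are infinitely many non-congruent regular special Lagrangian cones in $\C^3$, and regular associative cones in $\R^7$, which are not strictly stable.
\end{corollary}

\begin{proof}
By \eqref{eq:jacobi} with $n=3$, a normal field $t^\gamma\sigma$ is a Jacobi field exactly when $-L_\Sigma\sigma=\gamma(\gamma+1)\sigma$. This condition is unchanged by $\gamma\mapsto-1-\gamma$, so we may assume that $\gamma\ge-\frac12$. Take $\Sigma$ from Theorem~\ref{thm:main} with $\Lambda=(\gamma+1)(\gamma+2)$, and let $\psi$ be a real eigenfunction. Then $h=t^{\gamma+1}\psi$ is harmonic on the cone, so $i\nabla h$ is an infinitesimal special Lagrangian deformation and in particular a Jacobi field \cite{McLean}. It is non-zero and has degree $\gamma$.

For $\gamma=-\frac12$ we have $\Lambda=\frac34$, and $-L_\Sigma$ has the eigenvalue $-\frac14$. Since the cone is stable, $d_0=0$, in agreement with \cite[Theorem 1.1]{Dimler}. The same field is a Jacobi field of the cone regarded as an associative cone in $\R\oplus\C^3$. The links may be taken to have arbitrarily large area, so infinitely many of these cones are non-congruent.
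\end{proof}

\end{document}
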